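\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\sfu{{\sf u}}
\newcommand\sfv{{\sf v}}
\newcommand\sfb{{\sf b}}
\newcommand\sfA{{\sf A}}
\newcommand\sfB{{\sf B}}
\newcommand\loc{\textnormal{loc}}
\newcommand\diam{\operatorname{diam}}
\newcommand\osc{\operatornamewithlimits{osc}}
\newcommand\esssup{\operatornamewithlimits{ess\,sup}}

\begin{document}

\title[Viscosity solutions and drift in $L_d$]
{The Aleksandrov estimate and extremal $L_{d}$-viscosity solutions
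for uniformly elliptic equations with drift in $L_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fully nonlinear equations, viscosity solutions,
Aleksandrov--Bakelman--Pucci estimate, cut-off equations,
Isaacs equations}

\subjclass[2020]{35J60, 35B50, 35D40, 93E20}

\begin{abstract}
We prove the Aleksandrov--Bakelman--Pucci estimate for
$L_{d}$-viscosity subsolutions of uniformly elliptic equations in
dimension $d$ whose drift and free term belong only to $L_{d}$.
This is the endpoint case of the theory. For such equations, convex
or not, we obtain the maximal and minimal solutions as limits of
solutions of cut-off equations. For Bellman and Isaacs equations the
maximal solution is a worst-case value over Markov policies, which
answers a question of Criens, Park, and Park. The main new tool is
a Lipschitz continuous $W^{2}_{d}$ supersolution of the Pucci equation
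with an arbitrary free term in $L_{d}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $d\geq2$ and $\delta\in(0,1)$. Denote by $\bS$ the space of
symmetric $d\times d$ matrices and by $\bS_{\delta}$ the set of those
with eigenvalues in $[\delta,\delta^{-1}]$. The Pucci operator
$$
P(\sfu'')=\max_{a\in\bS_{\delta}}a^{ij}\sfu''_{ij},\quad
P[u]=P(D^{2}u),
$$
is convex and positively homogeneous, hence subadditive. We write
$B_{\rho}(x)$ for the open ball of radius $\rho$ centered at $x$,
$B_{\rho}=B_{\rho}(0)$, and $I_{G}$ for the indicator of a set $G$.
Norms with no domain indicated are taken over $\bR^{d}$.

Fix a bounded domain $\Omega\subset\bR^{d}$ and a nonnegative Borel
function
$$
b\in L_{d}(\bR^{d}).
$$
The subject of this paper is the equation
\begin{equation}
\label{eq:main}
H[u](x):=H\big(Du(x),D^{2}u(x),x\big)=0\quad\text{in}\quad\Omega.
\end{equation}

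\begin{assumption}
\label{as:H}
The function $H(\sfu,x)$, $\sfu=(\sfu',\sfu'')\in\bR^{d}\times\bS$,
is Borel, and for all $\sfu,\sfv,x$
$$
H(\sfu,x)-H(\sfv,x)\leq P(\sfu''-\sfv'')+b(x)|\sfu'-\sfv'|.
$$
\end{assumption}

We set $\bar H(x)=|H(0,x)|$. Neither convexity in $\sfu$ nor
continuity in $x$ is required. Note that $-H(-\sfu,x)$ satisfies
Assumption \ref{as:H} along with $H$. We use the notion of solution
introduced in \cite{CCKS}.

\begin{definition}
\label{def:visc}
Let $p>d/2$. A function $u\in C(\Omega)$ is an $L_{p}$-viscosity
subsolution of \eqref{eq:main} if
$$
\lim_{\rho\downarrow0}\esssup_{B_{\rho}(x_{0})}H[\phi]\geq0
$$
whenever $x_{0}\in\Omega$, $\phi$ is of class $W^{2}_{p}$ near
$x_{0}$, and $u-\phi$ has a local maximum at $x_{0}$. It is a
supersolution if $-u$ is a subsolution for $-H(-\sfu,x)$, and a
solution if it has both properties.
\end{definition}

Lowering $p$ adds test functions. Therefore, being an
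$L_{d}$-viscosity subsolution is a weaker property than being an
$L_{p}$-viscosity subsolution with $p<d$.

We settle two questions. The first is whether the Aleksandrov
estimate holds for $L_{d}$-viscosity subsolutions under the sole
condition $b\in L_{d}$. The second, posed in \cite{CPP}, is whether a
Bellman equation of minimization type with such a drift has a maximal
solution, and whether this solution has a stochastic representation.

Our plan comes from Section 4 of Krylov's paper \cite{Kr18}, which
concerns parabolic equations with bounded drift. There $H$ is replaced
with its maximum with a convex operator lowered by a large constant
$K$. The resulting cut-off equation has a Sobolev solution, which
serves as a test function for every subsolution of the original
equation, and a local Aleksandrov inequality identifies the limit as
$K\to\infty$. If $b$ is only in $L_{d}$, the Sobolev solutions are in
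general not in $W^{2}_{d}$, so Definition \ref{def:visc} with $p=d$
does not admit them. Lemma \ref{lem:barrier} removes this obstacle.

Section \ref{sec:abp} contains the Aleksandrov estimate and its
derivation from Lemma \ref{lem:barrier}. That lemma is proved in
Section \ref{sec:barrier}. In Section \ref{sec:extremal} we show that
the notion of solution does not depend on $p\leq d$ close to $d$, and
we construct the extremal solutions. The stochastic representation is
given in Section \ref{sec:game}.

\section{The Aleksandrov estimate for $L_{d}$-viscosity subsolutions}
\label{sec:abp}

For $u\in C(\bar\Omega)$ let $\Gamma$ be the set of $x\in\Omega$ such
that $u(x)>\max_{\partial\Omega}u$ and, for some $\xi\in\bR^{d}$,
$$
u(y)\leq u(x)+\xi\cdot(y-x)\quad\forall y\in\bar\Omega.
$$

\begin{theorem}
\label{thm:abp}
Let $f\in L_{d}(\Omega)$ be nonnegative and let $u\in C(\bar\Omega)$
be an $L_{d}$-viscosity subsolution of
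$$
P[u]+b|Du|+f=0
$$
in $\Omega$. Then, with $N=N(d,\delta)$,
\begin{equation}
\label{eq:abp}
\max_{\bar\Omega}u\leq\max_{\partial\Omega}u
+\exp\big(N+N\|b\|^{d}_{L_{d}(\Gamma)}\big)\,
(\diam\Omega)\,\|f\|_{L_{d}(\Gamma)}.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:history}
For $u\in W^{2}_{d,\loc}$ this is Aleksandrov's theorem (see
Theorem 9.1 of \cite{GT}). Estimates of this kind for viscosity
solutions go back to Caffarelli \cite{Ca89}. They were proved for
$L_{p}$-viscosity solutions with bounded $b$ in \cite{CCKS}, and with
$b\in L_{q}$, $q>d$, by Koike and \'Swi\c{e}ch \cite{KS07}, after
earlier work of Fok. Using Krylov's theory \cite{Kr20}, Koike and
\'Swi\c{e}ch \cite{KS22} reached $b\in L_{d}$ for $L_{p}$-viscosity
solutions with $p<d$. For $p=d$ the best result we know of is that of
the preprint \cite{X26}, which we quote from \cite{CPP}: the estimate
holds under a condition on the drift slightly stronger than
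$b\in L_{d}$. Theorem \ref{thm:abp} needs no such condition.
\end{remark}

\begin{remark}
\label{rem:sharp}
The theorem has no analogue for $L_{p}$-viscosity subsolutions with
$p>d$. Take $b\in L_{d}$ which is not in $L_{p}$ on any ball. If
$\phi\in W^{2}_{p}$ and $P[\phi]+b|D\phi|\leq-\varepsilon<0$ in a
ball, then $b|D\phi|\in L_{p}$ there. Since $D\phi$ is continuous, it
must vanish identically, which is absurd. Thus every continuous
function is an $L_{p}$-viscosity subsolution of $P[u]+b|Du|=0$.
It is also classical that $b\in L_{q}$, $q<d$, is insufficient even
for smooth functions, as $u=1-|x|^{2}$ and $b=d/|x|$ show.
\end{remark}

To use Definition \ref{def:visc} one needs supersolutions of class
$W^{2}_{d}$. Solving equations does not provide them. For instance,
$u=x^{1}\ln|x|$ satisfies $|\Delta u|\leq b|Du|$ in $B_{1/10}$ with
$b=d|x|^{-1}(|\ln|x||-1)^{-1}\in L_{d}(B_{1/10})$, but
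$\Delta u\notin L_{d}$. The reason is that $W^{2}_{d}$ functions may
have unbounded gradients. The next lemma shows that this defect
disappears if the equation is relaxed to an inequality.

\begin{lemma}
\label{lem:barrier}
There is $p_{0}=p_{0}(d,\delta)\in(d/2,d)$ with the following
property. Let $p\in(p_{0},d)$, $p^{*}=dp/(d-p)$, and let
$h\in L_{d}(\bR^{d})$ be nonnegative with compact support. Then there
is a Lipschitz continuous $\psi\in W^{2}_{d,\loc}(\bR^{d})$ such that
$\psi(0)=0$,
$$
P[\psi]\leq-h\quad\text{(a.e.)},
$$
and, with $N=N(d,\delta,p)$,
\begin{equation}
\label{eq:barrier}
\|D\psi\|_{L_{\infty}}+\|D^{2}\psi\|_{L_{d}}\leq N\|h\|_{L_{d}},
\quad \|D\psi\|_{L_{p^{*}}}\leq N\|h\|_{L_{p}}.
\end{equation}
\end{lemma}

The lemma is reminiscent of the theorem of Bourgain and Brezis
\cite{BB} on bounded $W^{1}_{d}$ solutions of
$\operatorname{div}Y=h$, although we use neither that theorem nor its
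proof. Once the lemma is available, the argument of \cite{CCKS} can be
followed.

\medskip
{\bf Proof of Theorem \ref{thm:abp}}.
We may assume that
$m:=\max_{\bar\Omega}u-\max_{\partial\Omega}u>0$. Fix
$R\in(0,m/\diam\Omega)$. For $w\in C(\bar\Omega)$ let $\Gamma_{R}(w)$
be the set of points at which $w(y)-\xi\cdot y$ attains its maximum
over $\bar\Omega$ for some $|\xi|\leq R$. This set is compact, and
$\Gamma_{R}(u)\subset\Gamma$ by the choice of $R$. Take an open $U$
with $\Gamma_{R}(u)\subset U\subset\bar U\subset\Omega$. By
compactness, $\Gamma_{R}(w)\subset U$ for all $w$ sufficiently close
to $u$ in $C(\bar\Omega)$.

{\em Step 1}. Take nonnegative $b_{n},f_{n}\in C(\bar\Omega)$
converging to $b,f$ in $L_{d}(\Omega)$. Let $\psi_{n}$ be given by
Lemma \ref{lem:barrier} for
$$
h_{n}=\big(|f-f_{n}|+(R+1)|b-b_{n}|\big)I_{\Omega}.
$$
Then $\varepsilon_{n}:=\|D\psi_{n}\|_{L_{\infty}}\to0$ and
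$w_{n}:=u-\psi_{n}\to u$ in $C(\bar\Omega)$. We only consider $n$ with
$\varepsilon_{n}<1/2$.

Suppose that $\phi\in C^{2}$, that $w_{n}-\phi$ has a local maximum at
$y\in\Omega$, and that $|D\phi(y)|\leq R$. Near $y$ we have
$|D(\phi+\psi_{n})|\leq R+1$, and hence (a.e.)
$$
P[\phi+\psi_{n}]+b|D(\phi+\psi_{n})|+f
\leq P[\phi]+b_{n}|D\phi|+\hat f_{n},
$$
where $\hat f_{n}=f_{n}+\varepsilon_{n}b_{n}$. The right-hand side is
continuous and $\phi+\psi_{n}$ is an admissible test function for $u$.
Therefore,
\begin{equation}
\label{eq:cvisc}
P[\phi](y)+b_{n}(y)|D\phi(y)|+\hat f_{n}(y)\geq0.
\end{equation}

{\em Step 2}. Fix a large $n$ and for small $\theta>0$ set
$$
w(x)=\max_{y\in\bar\Omega}\big[w_{n}(y)-|x-y|^{2}/(2\theta)\big].
$$
As $\theta\downarrow0$, $w\to w_{n}$ uniformly on $\bar\Omega$, so we
may assume that $\Gamma_{R}(w)\subset U$. We use the standard
properties of sup-convolutions (see the appendices of \cite{CIL} and
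\cite{CCKS}). The function $w$ is semiconvex. It is differentiable at
the points of $\Gamma_{R}(w)$, and $Dw$ is a Lipschitz map of
$\Gamma_{R}(w)$ onto $\bar B_{R}$. At almost every
$x\in\Gamma_{R}(w)$ it is twice differentiable, $D^{2}w(x)\leq0$, and
$(Dw(x),D^{2}w(x))$ belongs to the superjet of $w_{n}$ at
$y=x+\theta Dw(x)$. For small $\theta$ this $y$ is in $\Omega$. Since
$P(\sfu'')\leq-\delta d|\det\sfu''|^{1/d}$ for $\sfu''\leq0$,
inequality \eqref{eq:cvisc} gives, for any $\kappa>0$,
$$
|\det D^{2}w(x)|\leq N\big(b_{n}^{d}(y)+\kappa^{-d}\hat f_{n}^{d}(y)\big)
\big(|Dw(x)|^{d}+\kappa^{d}\big).
$$
By the area formula
$$
|B_{1}|\ln\big(1+R^{d}\kappa^{-d}\big)
=\int_{B_{R}}\frac{d\xi}{|\xi|^{d}+\kappa^{d}}
\leq N\int_{U}\sup_{|y-x|\leq\theta R}
\big(b_{n}^{d}+\kappa^{-d}\hat f_{n}^{d}\big)(y)\,dx.
$$
We let $\theta\downarrow0$, then $n\to\infty$, and then shrink $U$ to
$\Gamma_{R}(u)$. For any $\kappa>\|f\|_{L_{d}(\Gamma)}$ this yields
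$$
\ln\big(1+R^{d}\kappa^{-d}\big)\leq N\big(\|b\|^{d}_{L_{d}(\Gamma)}+1\big).
$$
Letting $\kappa\downarrow\|f\|_{L_{d}(\Gamma)}$ and
$R\uparrow m/\diam\Omega$ we get \eqref{eq:abp}. \qed

\section{Proof of Lemma \protect\ref{lem:barrier}}
\label{sec:barrier}

The function $\psi$ will be a sum of compactly supported pieces
attached to the Calder\'on--Zygmund cubes of $h$. The error made in
localizing a piece is absorbed by the piece of the parent cube. The
gradient of each piece is made to vanish at one point, and these
points are chosen so that the gradients cannot accumulate.

We recall the following results of Caffarelli \cite{Ca89} and
Escauriaza \cite{Es93} (see also \cite{CCKS}), which define $p_{0}$.
There is $p_{0}=p_{0}(d,\delta)\in(d/2,d)$ such that, for any
$s\in(p_{0},\infty)$, any ball $B$, and $f\in L_{s}(B)$, there is a
unique $w\in W^{2}_{s,\loc}(B)\cap C(\bar B)$ which vanishes on
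$\partial B$ and satisfies $P[w]=-f$ (a.e.). For this solution
\begin{equation}
\label{eq:sup}
\sup_{B}|w|\leq N\|f\|_{L_{s}(B)}.
\end{equation}
Also, for any solution $w\in W^{2}_{s,\loc}(B)$ of $P[w]=-f$ and any
smaller concentric ball $B'$,
\begin{equation}
\label{eq:int}
\|w\|_{W^{2}_{s}(B')}\leq N\big(\sup_{B}|w|+\|f\|_{L_{s}(B)}\big).
\end{equation}
The constants depend only on $d,\delta,s$, and the radii.

We fix $p\in(p_{0},d)$ and numbers $r,q$, depending only on
$d,\delta,p$, such that
$$
p_{0}<r<q<p.
$$
The essential point of the first lemma is that $N_{0}$ does not depend
on $M$.

\begin{lemma}
\label{lem:piece}
There is $N_{0}=N_{0}(d,\delta,r)$ with the following property. Let
$M\geq1$, $z\in\bR^{d}$, and let $f\geq0$ vanish outside $B_{1}$ and
satisfy
$$
\|f\|_{L_{r}}\leq1,\quad\|f\|_{L_{2d}}\leq M.
$$
Then there is $\phi\in W^{2}_{2d}(\bR^{d})$ vanishing outside $B_{5}$
such that
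$$
P[\phi]\leq-f+N_{0}I_{B_{5}},\quad D\phi(z)=0,\quad
\|\phi\|_{W^{2}_{2d}}\leq N(d,\delta,r,M).
$$
\end{lemma}

Proof. In this proof the constants $N$ depend only on $d,\delta,r$.
Let $w$ solve $P[w]=-f$ in $B_{7}$ with zero boundary values. By
\eqref{eq:sup} with $s=r$ we have $|w|\leq N$. By \eqref{eq:int} with
$s=2d$ we have $\|w\|_{W^{2}_{2d}(B_{6})}\leq NM$, and so
$|Dw|\leq NM$ in $B_{6}$. Applying \eqref{eq:int} in unit balls on
which $f=0$, we also find that
\begin{equation}
\label{eq:annulus}
|w|+|Dw|\leq N\quad\text{in}\quad B_{5}\setminus B_{2}.
\end{equation}
For a smooth $\zeta\geq0$ and any $v\in W^{2}_{2d}$
\begin{equation}
\label{eq:product}
P[\zeta v]\leq\zeta P[v]+N\big(|v|\,|D^{2}\zeta|+|Dv|\,|D\zeta|\big).
\end{equation}
If $|z|\geq3$, we take $\phi=\zeta w$, where
$\zeta\in C_{0}^{\infty}(B_{3})$ is a fixed nonnegative function equal
to one on $B_{2}$. The assertions follow from \eqref{eq:annulus} and
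\eqref{eq:product}.

Let $|z|<3$. Set $\gamma=1-\delta^{2}$ and
$\Phi(x)=-(1+|x|^{2})^{\gamma/2}$. The matrix $D^{2}\Phi(x)$ is a
positive multiple of a matrix with $d-1$ eigenvalues equal to $-1$ and
one eigenvalue not exceeding $1-\gamma$. Since
$(1-\gamma)/\delta\leq(d-1)\delta$, we have $P[\Phi]\leq0$. For unit
vectors $e$ we have $D\Phi(e)=-\gamma2^{\gamma/2-1}e$. Hence there are
a unit vector $e$ and $c\in[0,NM]$ such that $Dw(z)+cD\Phi(e)=0$. Put
$$
\rho=\tfrac12M^{-1/(1-\gamma)},\quad
v(x)=w(x)+c\rho\,\Phi\big(e+(x-z)/\rho\big).
$$
Then $P[v]\leq-f$ and $Dv(z)=0$. In $B_{5}\setminus B_{4}$ the length
of the argument of $\Phi$ lies between $1/(2\rho)$ and $9/\rho$.
Therefore, in this annulus
$$
|v-w|+|D(v-w)|\leq Nc\rho^{1-\gamma}\leq N.
$$
It remains to take $\phi=\zeta v$, with a fixed nonnegative
$\zeta\in C_{0}^{\infty}(B_{5})$ equal to one on $B_{4}$, and to use
\eqref{eq:annulus} and \eqref{eq:product} again. \qed

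\medskip
For a dyadic cube $Q$ with center $c_{Q}$ and side $\ell_{Q}$ we set
$$
R_{Q}=\sqrt{d}\,\ell_{Q},\quad B_{Q}=B_{5R_{Q}}(c_{Q}).
$$
The next lemma selects the points at which the gradients will vanish.
It is a continuous version of the decomposition of a tree into heavy
paths \cite{ST}.

\begin{lemma}
\label{lem:centers}
Let $\mu$ be a finite absolutely continuous measure on $\bR^{d}$. To
each dyadic cube $Q$ with $\mu(Q)>0$ one can assign a point $x_{Q}$ so
that for every $x\in\bR^{d}$
$$
\sum_{Q:\,\mu(Q)>0}\mu(Q)^{1/d}
\Big(\frac{|x-x_{Q}|}{R_{Q}}\Big)^{1/2}I_{B_{Q}}(x)
\leq N(d)\,\mu(\bR^{d})^{1/d}.
$$
\end{lemma}

Proof. We may assume that $\mu(\bR^{d})=1$. Let $\rho_{Q}=5R_{Q}$ and
$B'_{Q}=B_{2\rho_{Q}}(c_{Q})$. Call a ball {\em heavy for $Q$} if it
lies in $B'_{Q}$ and its measure is larger than $\mu(B'_{Q})/2$. The
ball $B'_{Q}$ is heavy, and the infimum of the radii of heavy balls is
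positive by absolute continuity. Let $x_{Q}$ be the center of a heavy
ball whose radius is at most twice this infimum. Any two heavy balls
intersect. Consequently,
\begin{equation}
\label{eq:heavy}
|x-x_{Q}|\leq3t\quad\text{if}\quad B_{t}(x)\ \text{is heavy for}\ Q.
\end{equation}

Fix $x$ and for $j=0,1,...$ define
$$
t_{j}=\inf\big\{t:\mu(B_{t}(x))>2^{-j-1}\big\}\in(0,\infty).
$$
Consider the cubes $Q$ such that
\begin{equation}
\label{eq:class}
x\in B_{Q},\quad 2^{-j-1}<\mu(B'_{Q})\leq2^{-j}.
\end{equation}
We claim that for them
\begin{equation}
\label{eq:two}
\rho_{Q}\geq t_{j}/3,\quad|x-x_{Q}|\leq6t_{j}.
\end{equation}
The first inequality holds because $B'_{Q}\subset B_{3\rho_{Q}}(x)$.
If $2t_{j}\leq\rho_{Q}$, the ball $B_{2t_{j}}(x)$ lies in $B'_{Q}$ and
its measure exceeds $2^{-j-1}\geq\mu(B'_{Q})/2$, so the second
inequality follows from \eqref{eq:heavy}. If $2t_{j}>\rho_{Q}$, then
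$|x-x_{Q}|\leq3\rho_{Q}<6t_{j}$.

For each dyadic size at most $N(d)$ of the balls $B_{Q}$ contain $x$.
By \eqref{eq:two}, the cubes satisfying \eqref{eq:class} contribute to
the sum at most
$$
N2^{-j/d}\sum_{i\in\bZ:\,5\sqrt{d}\,2^{i}\geq t_{j}/3}
(t_{j}2^{-i})^{1/2}\leq N2^{-j/d}.
$$
Summation over $j$ finishes the proof. \qed

\medskip
We also need a standard consequence of the maximal theorem. Let $\cM$
be the uncentered Hardy--Littlewood operator over cubes with sides
parallel to the axes.

\begin{lemma}
\label{lem:sum}
Let $1<s<m\leq\infty$. Suppose that for each $Q$ in a family of dyadic
cubes we are given a number $\lambda_{Q}\geq0$, a set $G_{Q}\subset Q$
with $|G_{Q}|\geq|Q|/2$, and a function $a_{Q}\geq0$ vanishing outside
$B_{Q}$ with $\|a_{Q}\|_{L_{m}}\leq|Q|^{1/m}$. Then
$$
\Big\|\sum\lambda_{Q}a_{Q}\Big\|_{L_{s}}\leq N(d,s,m)
\Big\|\sum\lambda_{Q}I_{G_{Q}}\Big\|_{L_{s}}.
$$
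\end{lemma}

Proof. Let $s',m'$ be the conjugate exponents and $\eta\geq0$. By
H\"older's inequality
$$
\int a_{Q}\eta\,dx\leq N|Q|\inf_{Q}(\cM\eta^{m'})^{1/m'}
\leq N\int_{G_{Q}}(\cM\eta^{m'})^{1/m'}\,dx.
$$
Since $s'>m'$, the $L_{s'}$-norm of $(\cM\eta^{m'})^{1/m'}$ is at most
$N\|\eta\|_{L_{s'}}$. We multiply by $\lambda_{Q}$, sum, and use
duality. \qed

\medskip
{\bf Proof of Lemma \ref{lem:barrier}}.
Assume that $h$ is not zero, set $\mu(dx)=h^{d}\,dx$, and take the
points $x_{Q}$ from Lemma \ref{lem:centers}.

{\em Step 1: the cubes}. Let $\Lambda$ be a large constant, specified
below, such that $2^{d}\Lambda^{-q}\leq10^{-d}$. For $k\in\bZ$ let
$\cF_{k}$ be the family of maximal dyadic cubes on which the average of
$h^{q}$ exceeds $\Lambda^{kq}$, and let $E_{k}$ be their union. For
$Q\in\cF_{k}$
\begin{equation}
\label{eq:cz}
\Lambda^{kq}<\frac{1}{|Q|}\int_{Q}h^{q}\,dx\leq2^{d}\Lambda^{kq},\quad
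|Q\cap E_{k+1}|\leq2^{d}\Lambda^{-q}|Q|.
\end{equation}
In particular, the families $\cF_{k}$ are disjoint. We denote their
union by $\cF$ and write $\lambda_{Q}=\Lambda^{k}$ for $Q\in\cF_{k}$.

The cubes of $\cF_{k+1}$ contained in $Q\in\cF_{k}$ are called the
children of $Q$. Each cube of $\cF$ is a child of exactly one cube of
$\cF$. If $Q'$ is a child of $Q$, then $\ell_{Q'}\leq\ell_{Q}/10$ by
\eqref{eq:cz}, and so $B_{Q'}\subset B_{R_{Q}}(c_{Q})$.

For $Q\in\cF_{k}$ put $G_{Q}=Q\setminus E_{k+1}$. These sets are
pairwise disjoint, $|G_{Q}|\geq|Q|/2$, and (a.e.)
\begin{equation}
\label{eq:G}
h=\sum_{Q\in\cF}hI_{G_{Q}},\quad hI_{G_{Q}}\leq\Lambda\lambda_{Q},\quad
\sum_{Q\in\cF}\lambda_{Q}I_{G_{Q}}\leq(\cM h^{q})^{1/q}.
\end{equation}

{\em Step 2: the pieces}. Let $\nu=2^{1+d/q}$. For $Q\in\cF$ define
$$
f_{Q}=hI_{G_{Q}}+N_{0}\nu\sum_{Q'}\lambda_{Q'}I_{B_{Q'}},\quad
\tilde f_{Q}(y)=\frac{f_{Q}(c_{Q}+R_{Q}y)}{\nu\lambda_{Q}},
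$$
where $Q'$ runs through the children of $Q$, so that
$\lambda_{Q'}=\Lambda\lambda_{Q}$. The function $\tilde f_{Q}$ vanishes
outside $B_{1}$. By Lemma \ref{lem:sum} with $m=\infty$ and
\eqref{eq:cz}, for any $s\in(1,\infty)$
$$
\Big\|\sum_{Q'}I_{B_{Q'}}\Big\|_{L_{s}}
\leq N(d,s)\Lambda^{-q/s}|Q|^{1/s}.
$$
We combine this with \eqref{eq:cz}, \eqref{eq:G}, and the inequalities
$r<q$ and $R_{Q}^{d}\geq|Q|$ to get
$$
\|\tilde f_{Q}\|_{L_{r}}\leq\tfrac12+N(d,r)N_{0}\Lambda^{1-q/r},\quad
\|\tilde f_{Q}\|_{L_{2d}}\leq\Lambda+N(d)N_{0}\Lambda=:M.
$$
As $q>r$ and $N_{0}$ does not depend on $M$, we can fix
$\Lambda=\Lambda(d,\delta,p)$ so that $\|\tilde f_{Q}\|_{L_{r}}\leq1$.
From now on the constants $N$ depend only on $d,\delta,p$.

Apply Lemma \ref{lem:piece} to $\tilde f_{Q}$ and
$z=(x_{Q}-c_{Q})/R_{Q}$, and with the resulting $\phi$ set
$$
\phi_{Q}(x)=\nu\lambda_{Q}R_{Q}^{2}\,\phi\big((x-c_{Q})/R_{Q}\big).
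$$
This function vanishes outside $B_{Q}$ and
\begin{equation}
\label{eq:phiQ}
P[\phi_{Q}]\leq-f_{Q}+N_{0}\nu\lambda_{Q}I_{B_{Q}},\quad
\|D^{2}\phi_{Q}\|_{L_{2d}}\leq N\lambda_{Q}|Q|^{1/(2d)}.
\end{equation}
Furthermore, $D\phi(z)=0$ and $W^{2}_{2d}\subset C^{1,1/2}$, while
\eqref{eq:cz} and H\"older's inequality give
$\lambda_{Q}\ell_{Q}\leq\mu(Q)^{1/d}$. Hence
\begin{equation}
\label{eq:gradQ}
|D\phi_{Q}(x)|\leq N\mu(Q)^{1/d}
\Big(\frac{|x-x_{Q}|}{R_{Q}}\Big)^{1/2}I_{B_{Q}}(x).
\end{equation}

{\em Step 3: summation}. By \eqref{eq:gradQ} and Lemma
\ref{lem:centers}, everywhere in $\bR^{d}$
\begin{equation}
\label{eq:sumgrad}
\sum_{Q\in\cF}|D\phi_{Q}|\leq N\|h\|_{L_{d}}.
\end{equation}
By \eqref{eq:phiQ}, Lemma \ref{lem:sum}, \eqref{eq:G}, and the maximal
theorem, for $s=p$ and $s=d$ (both lie in $(q,2d)$)
\begin{equation}
\label{eq:sumhess}
\Big\|\sum_{Q\in\cF}|D^{2}\phi_{Q}|\Big\|_{L_{s}}
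+\Big\|\sum_{Q\in\cF}\lambda_{Q}I_{B_{Q}}\Big\|_{L_{s}}
\leq N\|h\|_{L_{s}}.
\end{equation}
It follows that the series
$$
\psi=\sum_{Q\in\cF}\big(\phi_{Q}-\phi_{Q}(0)\big)
$$
converges pointwise, can be differentiated twice term by term in the
sense of distributions, and satisfies the first estimate in
\eqref{eq:barrier}. The gradients of its partial sums have compact
support. The Sobolev inequality, \eqref{eq:sumhess} with $s=p$, and
Fatou's lemma yield the second estimate.

Finally, each cube of $\cF$ occurs as a child exactly once, so that
$$
\sum_{Q\in\cF}f_{Q}=h+N_{0}\nu\sum_{Q\in\cF}\lambda_{Q}I_{B_{Q}},
$$
and the last sum is finite (a.e.) by \eqref{eq:sumhess}. The
subadditivity of $P$ and \eqref{eq:phiQ} now give
$P[\psi]\leq\sum P[\phi_{Q}]\leq-h$ (a.e.). \qed

\section{Cut-off equations and extremal $L_{p}$-viscosity solutions}
\label{sec:extremal}

Throughout this section Assumption \ref{as:H} is in force. Our first
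result allows one to apply to $L_{d}$-viscosity solutions everything
that is known for $L_{p}$-viscosity solutions with $p<d$.

\begin{theorem}
\label{thm:equiv}
Let $\bar H\in L_{d}(\Omega)$ and $p\in(p_{0},d)$. Then
\eqref{eq:main} has the same $L_{p}$- and $L_{d}$-viscosity
subsolutions. The same is true for supersolutions.
\end{theorem}

To construct solutions we rely on two results of Krylov. The first is
a particular case of Theorem 1.2 of \cite{Kr20}. The second is the
interior H\"older estimate from \cite{Kr21}.

\begin{theorem}
\label{thm:krylov}
There is $d_{0}=d_{0}(d,\delta,\|b\|_{L_{d}})\in(d/2,d)$ such that the
following holds for $p\in(d_{0},d)$.

\textup{(i)} Let $\Omega$ satisfy the uniform exterior ball condition
and let
$$
|H(\sfu,x)-P(\sfu'')|\leq b(x)|\sfu'|+G(x),\quad G\in L_{p}(\Omega).
$$
Then for any $g\in C(\partial\Omega)$ there is
$v\in W^{2}_{p,\loc}(\Omega)\cap C(\bar\Omega)$ such that $H[v]=0$ in
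$\Omega$ \textup{(}a.e.\textup{)} and $v=g$ on $\partial\Omega$.

\textup{(ii)} Let $L=a^{ij}D_{ij}+\sfb^{i}D_{i}$ have measurable
coefficients with $a\in\bS_{\delta}$ and $|\sfb|\leq b$, and let
$v\in W^{2}_{p,\loc}(\Omega)$. Then on each compact subset of $\Omega$
a H\"older norm of $v$ is bounded by
$N(\sup_{\Omega}|v|+\|Lv\|_{L_{p}(\Omega)})$, where $N$ and the
H\"older exponent do not depend on $L$ and $v$.
\end{theorem}

Increasing $d_{0}$ if necessary, we assume that $d_{0}\geq p_{0}$. For
$K\geq1$ consider the cut-off equations
\begin{equation}
\label{eq:cut}
\max\big(H[v_{K}],P[v_{K}]-K\big)=0,\quad
\min\big(H[v_{-K}],-P[-v_{-K}]+K\big)=0.
\end{equation}

\begin{theorem}
\label{thm:extremal}
Let $\Omega$ satisfy the uniform exterior ball condition,
$g\in C(\partial\Omega)$, $p\in(d_{0},d]$, and
$\bar H\in L_{p}(\Omega)$. Put $s=p$ if $p<d$, and take any
$s\in(d_{0},d)$ if $p=d$.

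\textup{(i)} Each equation in \eqref{eq:cut} has a unique solution
$v_{\pm K}\in W^{2}_{s,\loc}(\Omega)\cap C(\bar\Omega)$ equal to $g$ on
$\partial\Omega$.

\textup{(ii)} As $K\to\infty$, we have $v_{K}\downarrow\bar v$ and
$v_{-K}\uparrow\underline v$ uniformly on $\bar\Omega$, and $\bar v$,
$\underline v$ are $L_{p}$-viscosity solutions of \eqref{eq:main}.

\textup{(iii)} If $u\in C(\bar\Omega)$ is an $L_{p}$-viscosity
subsolution and $u\leq g$ on $\partial\Omega$, then $u\leq\bar v$. If
it is a supersolution and $u\geq g$ on $\partial\Omega$, then
$u\geq\underline v$.
\end{theorem}

\begin{remark}
For bounded $b$ the extremal solutions were found by Jensen and
\'Swi\c{e}ch \cite{JS05}. Their construction by cut-off is due to
Krylov (see \cite{Kr18} for the parabolic case). In general
$\underline v\neq\bar v$, by Nadirashvili's example \cite{Na97}. For
$b\in L_{d}$ and $p<d$, Criens, Park, and Park \cite{CPP} obtained the
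minimal solution of concave Bellman equations and left the existence
of the maximal one open. When $p<d$, one could use the estimates of
\cite{Kr20} and \cite{KS22} in place of Lemma \ref{lem:barrier} in the
proof below. When $p=d$, Lemma \ref{lem:barrier} is what makes
assertion (iii) accessible.
\end{remark}

We start by adding the drift to Lemma \ref{lem:barrier}. The iteration
used here is that of \cite{KS07}.

\begin{lemma}
\label{lem:drift}
For $p\in(p_{0},d)$ there are $\varepsilon_{0}>0$ and $N_{1}$,
depending only on $d,\delta,p$, with the following property. Let $B$ be
a ball of radius $\rho$ with $\|b\|_{L_{d}(B)}\leq\varepsilon_{0}$, and
let $h\in L_{d}(B)$ be nonnegative. Then there is
$\psi\in W^{2}_{d}(B)$ such that
$$
P[\psi]+b|D\psi|+h\leq0\quad\text{in }B\ \text{(a.e.)},\quad
\osc_{B}\psi\leq N_{1}\rho^{2-d/p}\|h\|_{L_{p}(B)}.
$$
\end{lemma}

Proof. Set $h_{0}=hI_{B}$. Given $h_{j}$, let $\psi_{j}$ be the
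corresponding function from Lemma \ref{lem:barrier} and
$h_{j+1}=b|D\psi_{j}|I_{B}$. By \eqref{eq:barrier} and H\"older's
inequality, $\|h_{j+1}\|_{L_{s}}\leq N\varepsilon_{0}\|h_{j}\|_{L_{s}}$
for $s=d$ and $s=p$. Choose $\varepsilon_{0}$ so that
$N\varepsilon_{0}\leq1/2$. Then $\psi=\sum\psi_{j}$ converges in
$W^{2}_{d}(B)$, and in $B$
$$
P[\psi]+b|D\psi|\leq\sum_{j}(h_{j+1}-h_{j})=-h.
$$
In addition, $\|D\psi\|_{L_{p^{*}}}\leq N\|h\|_{L_{p}(B)}$. Since
$1-d/p^{*}=2-d/p>0$, Morrey's inequality gives the estimate of the
oscillation. \qed

\medskip
As in \cite{Kr18}, we express the viscosity property by an integral
inequality, which survives passages to the limit. Let $p\in(p_{0},d)$
and $\bar H\in L_{p}(\Omega)$. We say that $u\in C(\Omega)$ {\em
satisfies the local estimate for $H$} if
\begin{equation}
\label{eq:local}
\max_{\bar B}(u-\phi)\leq\max_{\partial B}(u-\phi)
+N_{1}\rho^{2-d/p}\big\|(H[\phi])^{+}\big\|_{L_{p}(B)}
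\end{equation}
for every ball $B=B_{\rho}(x_{0})$ with $\bar B\subset\Omega$ and
$\|b\|_{L_{d}(B)}\leq\varepsilon_{0}$, and every $\phi\in W^{2}_{p}(B)$.
By embedding theorems, $W^{2}_{p}(B)\subset C(\bar B)$, and the map
$\phi\mapsto H[\phi]$ is continuous from $W^{2}_{p}(B)$ to $L_{p}(B)$.

\begin{lemma}
\label{lem:local}
\textup{(i)} If $\bar H\in L_{d}(\Omega)$, every $L_{d}$-viscosity
subsolution of \eqref{eq:main} satisfies the local estimate.

\textup{(ii)} If $u\in W^{2}_{p,\loc}(\Omega)$ and $H[u]\geq0$
\textup{(}a.e.\textup{)}, then $u$ satisfies the local estimate.

\textup{(iii)} If $u$ satisfies the local estimate, it is an
$L_{p}$-viscosity subsolution of \eqref{eq:main}.
\end{lemma}

Proof. (i) By density we may assume that $\phi\in C^{2}(\bar B)$. Then
$h=(H[\phi])^{+}+\varepsilon$ is in $L_{d}(B)$ for any $\varepsilon>0$.
With $\psi$ from Lemma \ref{lem:drift} we have
$\phi+\psi\in W^{2}_{d}(B)$ and
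$$
H[\phi+\psi]\leq H[\phi]+P[\psi]+b|D\psi|\leq-\varepsilon.
$$
Hence $u-\phi-\psi$ has no local maximum in $B$, and
$$
\max_{\bar B}(u-\phi)\leq\max_{\partial B}(u-\phi)+\osc_{B}\psi.
$$
We get \eqref{eq:local} as $\varepsilon\downarrow0$.

(ii) The function $w=u-\phi$ satisfies
$P[w]+b|Dw|\geq-(H[\phi])^{+}$. Take $w_{n}\in C^{2}(\bar B)$
converging to $w$ in $W^{2}_{p}(B)$. The functions
$h_{n}=(P[w_{n}]+b|Dw_{n}|)^{-}$ are bounded, and
$$
\limsup_{n\to\infty}\|h_{n}\|_{L_{p}(B)}
\leq\|(H[\phi])^{+}\|_{L_{p}(B)}.
$$
If $\psi_{n}$ corresponds to $h_{n}$ in Lemma \ref{lem:drift}, then
$w_{n}-\psi_{n}\in W^{2}_{d}(B)$ and
$$
P[w_{n}-\psi_{n}]+b|D(w_{n}-\psi_{n})|\geq0.
$$
By Aleksandrov's maximum principle for $W^{2}_{d}$ functions,
$w_{n}-\psi_{n}$ attains its maximum on $\partial B$. This yields
\eqref{eq:local} as $n\to\infty$.

(iii) Suppose that $\phi\in W^{2}_{p}$ near $x_{0}$, that $u-\phi$ has
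a local maximum at $x_{0}$, and that $H[\phi]\leq-\varepsilon<0$
(a.e.) near $x_{0}$. Put $\eta=\varepsilon\delta/(2d)$ and
$\hat\phi=\phi+\eta|x-x_{0}|^{2}$. For small $\rho$ we have
$H[\hat\phi]\leq2\eta\rho\,b$ in $B=B_{\rho}(x_{0})$. Applying
\eqref{eq:local} to $\hat\phi$ we obtain
$$
\eta\rho^{2}\leq2N_{1}\eta\rho^{3-d/p}\|b\|_{L_{p}(B)}
\leq N\eta\rho^{2}\|b\|_{L_{d}(B)},
$$
which is false for small $\rho$. \qed

\medskip
{\bf Proof of Theorem \ref{thm:equiv}}. An $L_{d}$-viscosity
subsolution is an $L_{p}$-viscosity subsolution by Lemma
\ref{lem:local} (i) and (iii). The converse is obvious. For
supersolutions we pass to $-H(-\sfu,x)$. \qed

\begin{lemma}
\label{lem:comparison}
Let $p\in(d/2,d]$, let $u\in C(\bar\Omega)$ be an $L_{p}$-viscosity
subsolution of \eqref{eq:main}, and let
$v\in W^{2}_{p,\loc}(\Omega)\cap C(\bar\Omega)$ satisfy $H[v]\leq0$
\textup{(}a.e.\textup{)}. If $u\leq v$ on $\partial\Omega$, then
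$u\leq v$ in $\Omega$.
\end{lemma}

Proof. For $\phi\in W^{2}_{d}$ the function $v+\phi$ is an admissible
test function for $u$, and $H[v+\phi]\leq P[\phi]+b|D\phi|$. Thus
$w=u-v$ is an $L_{d}$-viscosity subsolution of $P[w]+b|Dw|=0$, and
Theorem \ref{thm:abp} applies with $f=0$. \qed

\medskip
{\bf Proof of Theorem \ref{thm:extremal}}. If $p=d$, the $L_{p}$- and
$L_{s}$-viscosity notions coincide by Theorem \ref{thm:equiv}. We may
therefore assume that $p=s<d$.

The function $H_{K}(\sfu,x)=\max(H(\sfu,x),P(\sfu'')-K)$ satisfies
Assumption \ref{as:H}, and
$$
|H_{K}(0,x)|\leq\bar H(x),\quad
|H_{K}(\sfu,x)-P(\sfu'')|\leq b(x)|\sfu'|+\bar H(x)+K.
$$
Hence $v_{K}$ exists by Theorem \ref{thm:krylov} (i). The existence of
$v_{-K}$ follows by passing to $-H(-\sfu,x)$, and for the same reason
it suffices to prove the remaining assertions for $v_{K}$.

By Lemma \ref{lem:local} (ii) and (iii), $W^{2}_{p,\loc}$ subsolutions
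are $L_{p}$-viscosity subsolutions, so that Lemma
\ref{lem:comparison} applies to them. It shows that $v_{K}$ is unique
and decreases in $K$, since $H_{K}$ decreases. Also
$H[v_{K}]\leq0\leq H[v_{-1}]$, whence
\begin{equation}
\label{eq:squeeze}
v_{-1}\leq v_{K}\leq v_{1}.
\end{equation}
By Assumption \ref{as:H} for $H_{K}$, we have
$L_{K}v_{K}=-H_{K}(0,\cdot)$ with operators $L_{K}$ as in Theorem
\ref{thm:krylov} (ii). The $v_{K}$ are thus equicontinuous on compact
subsets of $\Omega$. Their limit $\bar v$ is continuous in $\Omega$,
and it is continuous up to the boundary by \eqref{eq:squeeze}. The
convergence is uniform by Dini's theorem.

By Lemma \ref{lem:local} (ii), $v_{K}$ satisfies the local estimate for
$H_{K}$. For $\phi\in W^{2}_{p}(B)$ we have
$H_{K}[\phi]\downarrow H[\phi]$ in $L_{p}(B)$. Therefore, $\bar v$
satisfies the local estimate for $H$ and is an $L_{p}$-viscosity
subsolution. Next, $H[v_{K}]\leq0$, so $-v_{K}$ satisfies the local
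estimate for $-H(-\sfu,x)$. So does $-\bar v$, and hence $\bar v$ is a
supersolution. This proves (ii).

Finally, if $u$ is a subsolution as in (iii), then $u\leq v_{K}$ for
all $K$ by Lemma \ref{lem:comparison}, and so $u\leq\bar v$. \qed

\section{Stochastic representation of the maximal solution for Bellman
and Isaacs equations}
\label{sec:game}

Let $\sfA$ and $\sfB$ be nonempty compact metric spaces, let $\Omega$
satisfy the uniform exterior ball condition, and let
$g\in C(\partial\Omega)$. Suppose that we are given Borel functions
$a^{\alpha\beta}(x)\in\bS_{\delta}$, $\sfb^{\alpha\beta}(x)\in\bR^{d}$,
and $f^{\alpha\beta}(x)\in\bR$ on $\sfA\times\sfB\times\bR^{d}$.

\begin{assumption}
\label{as:game}
There are $c\in L_{d,\loc}(\bR^{d})$, $\bar f\in L_{p}(\Omega)$, both
finite everywhere, and a modulus of continuity $\omega$ such that, for
all $x$,

(i) $|\sfb^{\alpha\beta}(x)|\leq b(x)$ and
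$|f^{\alpha\beta}(x)|\leq\bar f(x)$;

(ii) as functions of $(\alpha,\beta)$, the coefficients
$a^{\alpha\beta}(x)$ and $\sfb^{\alpha\beta}(x)$ have the modulus of
continuity $c(x)\omega$, and $f^{\alpha\beta}(x)$ has the modulus
$\bar f(x)\omega$.
\end{assumption}

Put $L^{\alpha\beta}=a^{\alpha\beta}_{ij}D_{ij}+\sfb^{\alpha\beta}_{i}D_{i}$
and
\begin{equation}
\label{eq:isaacs}
H[u](x)=\min_{\beta\in\sfB}\max_{\alpha\in\sfA}
\big[L^{\alpha\beta}u(x)+f^{\alpha\beta}(x)\big].
\end{equation}
This operator satisfies Assumption \ref{as:H}. A {\em Markov policy} is
a Borel map $\pi:\bR^{d}\to\sfB$. For such $\pi$ set
$$
H^{\pi}[u](x)=\max_{\alpha\in\sfA}
\big[L^{\alpha\pi(x)}u(x)+f^{\alpha\pi(x)}(x)\big].
$$
A {\em response to $\pi$ starting at $x$} is the joint law of a
continuous process $x_{t}$, with $x_{0}=x$, and a relaxed control
$m_{t}(d\alpha)$, such that
$$
\eta(x_{t})-\int_{0}^{t}\int_{\sfA}
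L^{\alpha\pi(x_{s})}\eta(x_{s})\,m_{s}(d\alpha)\,ds
$$
is a martingale for every $\eta\in C_{0}^{2}(\bR^{d})$. With $\tau$
denoting the first exit time of $x_{t}$ from $\Omega$, let
$$
V^{\pi}(x)=\sup E\Big[g(x_{\tau})+\int_{0}^{\tau}\int_{\sfA}
f^{\alpha\pi(x_{t})}(x_{t})\,m_{t}(d\alpha)\,dt\Big],
$$
where the supremum is over all responses to $\pi$ starting at $x$.

We use the main theorem of \cite{CPP} in its form for maximization
problems, increasing $d_{0}=d_{0}(d,\delta,\|b\|_{L_{d}})<d$ to the
constant from that paper if necessary.

\begin{theorem}[\cite{CPP}]
\label{thm:cpp}
Let Assumption \ref{as:game} hold with $p\in(d_{0},d)$. Then, for any
Markov policy $\pi$, $V^{\pi}$ is the maximal $L_{p}$-viscosity
subsolution of class $C(\bar\Omega)$ of the problem $H^{\pi}[u]=0$ in
$\Omega$, $u=g$ on $\partial\Omega$.
\end{theorem}

\begin{theorem}
\label{thm:game}
Let Assumption \ref{as:game} hold with $p\in(d_{0},d]$, and let
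$\bar v$ be the maximal $L_{p}$-viscosity solution for the operator
\eqref{eq:isaacs} with boundary data $g$. Then
$$
\bar v(x)=\inf_{\pi}V^{\pi}(x),\quad x\in\bar\Omega,
$$
where the infimum is over all Markov policies. Moreover, there are
Markov policies $\pi_{K}$ such that $V^{\pi_{K}}\to\bar v$ uniformly on
$\bar\Omega$.
\end{theorem}

\begin{remark}
If $\sfA$ is a single point, \eqref{eq:isaacs} is the Bellman operator
of \cite{CPP}, and the responses to $\pi$ are just the weak solutions
of the It\^o equation with feedback $\pi$. By \cite{CPP}, the minimal
solution is the infimum of the cost over all controls and all weak
solutions. Theorem \ref{thm:game} says that the maximal solution is the
infimum over Markov policies of the cost of the {\em worst} weak
solution. Together with Theorem \ref{thm:extremal}, this answers both
parts of the question in Section 1.2 of \cite{CPP}. As in that paper,
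the threshold $d_{0}$ is not explicit. We do not claim that the infimum
over $\pi$ is attained.
\end{remark}

{\bf Proof of Theorem \ref{thm:game}}. By Theorem \ref{thm:equiv} we
may assume that $p<d$. For any $\pi$ we have $H\leq H^{\pi}$. Hence
$\bar v$ is an $L_{p}$-viscosity subsolution for $H^{\pi}$, and
$\bar v\leq V^{\pi}$ by Theorem \ref{thm:cpp}.

Now take $v_{K}$ from Theorem \ref{thm:extremal} and fix Borel versions
of its derivatives. The function
$$
\max_{\alpha\in\sfA}
\big[L^{\alpha\beta}v_{K}(x)+f^{\alpha\beta}(x)\big]
$$
is Borel in $x\in\Omega$ and continuous in $\beta\in\sfB$. By the
measurable selection theorem it has a Borel minimizer $\pi_{K}(x)$,
which we extend by a constant outside $\Omega$. Then
$H^{\pi_{K}}[v_{K}]=H[v_{K}]\leq0$ (a.e.). Lemma \ref{lem:comparison},
applied to the operator $H^{\pi_{K}}$ and its subsolution
$V^{\pi_{K}}$, gives
$$
\bar v\leq V^{\pi_{K}}\leq v_{K}.
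$$
Since $v_{K}\to\bar v$ uniformly, both assertions follow. \qed

\begin{thebibliography}{99}

\bibitem{BB} J. Bourgain and H. Brezis, {\em On the equation
$\operatorname{div}Y=f$ and application to control of phases},
J. Amer. Math. Soc. 16 (2003), 393--426.

\bibitem{Ca89} L.A. Caffarelli, {\em Interior a priori estimates for
solutions of fully non-linear equations}, Ann. of Math. 130 (1989),
189--213.

\bibitem{CCKS} L. Caffarelli, M.G. Crandall, M. Kocan, and
A. \'Swi\c{e}ch, {\em On viscosity solutions of fully nonlinear
equations with measurable ingredients}, Comm. Pure Appl. Math. 49
(1996), 365--397.

\bibitem{CIL} M.G. Crandall, H. Ishii, and P.-L. Lions, {\em User's
guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CPP} D. Criens, H. Park, and J. Park, {\em Stochastic control
representations for extremal solutions of HJB Dirichlet problems with
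measurable coefficients}, arXiv:2611.21092.

\bibitem{Es93} L. Escauriaza, {\em $W^{2,n}$ a priori estimates for
solutions to fully non-linear equations}, Indiana Univ. Math. J. 42
(1993), 413--423.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{JS05} R. Jensen and A. \'Swi\c{e}ch, {\em Uniqueness and
existence of maximal and minimal solutions of fully nonlinear elliptic
PDE}, Commun. Pure Appl. Anal. 4 (2005), 199--207.

\bibitem{KS07} S. Koike and A. \'Swi\c{e}ch, {\em Maximum principle for
fully nonlinear equations via the iterated comparison function
method}, Math. Ann. 339 (2007), 461--484.

\bibitem{KS22} S. Koike and A. \'Swi\c{e}ch, {\em
Aleksandrov--Bakelman--Pucci maximum principle for $L^{p}$-viscosity
solutions of equations with unbounded terms}, J. Math. Pures Appl. 168
(2022), 192--212.

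\bibitem{Kr18} N.V. Krylov, {\em Uniqueness for $L_{p}$-viscosity
solutions for uniformly parabolic Isaacs equations with measurable
lower order terms}, Commun. Pure Appl. Anal. 17 (2018), 2495--2516.

\bibitem{Kr20} N.V. Krylov, {\em Linear and fully nonlinear elliptic
equations with $L_{d}$-drift}, Comm. Partial Differential Equations 45
(2020), 1778--1798.

\bibitem{Kr21} N.V. Krylov, {\em On diffusion processes with drift in
$L_{d}$}, Probab. Theory Related Fields 179 (2021), 165--199.

\bibitem{Na97} N. Nadirashvili, {\em Nonuniqueness in the martingale
problem and the Dirichlet problem for uniformly elliptic operators},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 537--550.

\bibitem{ST} D.D. Sleator and R.E. Tarjan, {\em A data structure for
dynamic trees}, J. Comput. System Sci. 26 (1983), 362--391.

\bibitem{X26} Preprint arXiv:2610.03918 (2026), as cited in
Section 1.1 of \cite{CPP}.

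\end{thebibliography}

\end{document}
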